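\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Expanding thresholds for two by two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large a set $A$ of two by two matrices over a field of odd order $q$ must be for $A+AA$ and $A(A+A)$ to have $(1-o(1))q^4$ elements.
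\begin{itemize}
\item For $A\subset M_2(\F)$, the condition $|A|/q^3\to\infty$ suffices for both sets. The exponent $3$ is best possible.
\item For $A\subset SL_2(\F)$, the condition $|A|/q^{13/6}\to\infty$ suffices for $A+AA$, and $|A|/q^{9/4}\to\infty$ suffices for $A(A+A)$.
\end{itemize}
The previous exponents were $7/2$ and $5/2$. We also find the sharp conditions on $|A||B||C|$ for $A+BC$ and $A(B+C)$.
\end{abstract}

\section{Introduction}
Throughout, $q$ is an odd prime power. We write $X\ll Y$ or $X=O(Y)$ if $|X|$ is at most an absolute constant times $Y$. For sets of matrices, $A+BC$ and $A(B+C)$ denote the images of $A\times B\times C$ under $x+yz$ and $x(y+z)$. The following terminology comes from \cite{DKPSV}.

\begin{definition}
A polynomial $f$ is a moderate expander over $M_2(\F)$ with exponent $\varepsilon$ if, for some constant $K$, every $A\subset M_2(\F)$ with $|A|\ge Kq^{4-\varepsilon}$ satisfies $|f(A,\ldots,A)|\gg q^4$. It is a moderate expander over $SL_2(\F)$ with exponent $\varepsilon$ if the same holds for every $A\subset SL_2(\F)$ with $|A|\ge Kq^{3-\varepsilon}$.
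\end{definition}

Over the field itself, $x+yz$ and $x(y+z)$ take $\gg q$ values on any set of size $\gg q^{2/3}$, by results of Shparlinski \cite{Sh} and Vinh \cite{V}. Ferguson, Hoffman, Luca, Ostafe and Shparlinski \cite{F} studied questions of this type in matrix rings. Our starting point is the following theorem.

\begin{theorem}[\textbf{Demiro\u{g}lu Karabulut--Koh--Pham--Shen--Vinh}, \cite{DKPSV}]
If $A\subset M_2(\F)$ and $|A|\gg q^{7/2}$, or if $A\subset SL_2(\F)$ and $|A|\gg q^{5/2}$, then $|A+AA|,\ |A(A+A)|\gg q^4$.
\end{theorem}

The same paper treats three sets in $M_2(\F)$ with $|A||B||C|\gg q^{11}$. Mohammadi, Pham and Wang \cite{MPW} lowered this to $q^{21/2}$, with $A\subset GL_2(\F)$ in the case of $A(B+C)$, and conjectured that $q^{10}$ is the right condition. Their bound for $A+BC$ was extended to $n\times n$ matrices by Xie and Ge \cite{XG}, and to chain rings by Ha and Ngo \cite{HN}. For a single set in $M_2(\F)$ these results still require $|A|\gg q^{7/2}$, and the conjecture would give $q^{10/3}$. The and Vinh \cite{TV} showed that $|A|\gg q^{n^2-1}$ suffices in $M_n(\F)$ when $n\ge3$.

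Our first theorem settles the problem in $M_2(\F)$.

\begin{theorem}\label{ring}
For every non-empty $A\subset M_2(\F)$, we have
\[|A+AA|,\ |A(A+A)|\ \ge\ q^4\left(1-O\left(\frac{q^3}{|A|}\right)\right).\]
\end{theorem}

Thus both polynomials are moderate expanders over $M_2(\F)$ with exponent $1$. This is optimal, because the upper triangular matrices form a subring with $q^3$ elements.

Over $SL_2(\F)$, the next two theorems raise the exponent from $1/2$ to $5/6$ and $3/4$, respectively.

\begin{theorem}\label{sl-one}
For every non-empty $A\subset SL_2(\F)$, we have
\[|A+AA|\ge q^4\left(1-O\left(\frac{q^{13/6}}{|A|}\right)\right).\]
\end{theorem}

\begin{theorem}\label{sl-two}
For every non-empty $A\subset SL_2(\F)$, we have
\[|A(A+A)|\ge q^4\left(1-O\left(\frac{q^{9/4}}{|A|}\right)\right).\]
\end{theorem}

We expect the true threshold to be $q^2$ in both cases, and we do not reach it. The proof of Theorem \ref{sl-two} uses an extension estimate from a recent preprint of Pham and Xue \cite{PX}. Our other results do not depend on that preprint.

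The first step of our method also gives the following result for three sets.

\begin{theorem}\label{three}
Let $A,B,C$ be non-empty.
\begin{enumerate}
\item If $A,B,C\subset M_2(\F)$, then $|A+BC|\ge q^4\big(1-O\big(\frac{q^{10}}{|A||B||C|}\big)\big)$. The same holds for $A(B+C)$ if $A\subset GL_2(\F)$.
\item If $A,B,C\subset SL_2(\F)$, then $|A+BC|,\ |A(B+C)|\ge q^4\big(1-O\big(\frac{q^{7}}{|A||B||C|}\big)\big)$.
\end{enumerate}
\end{theorem}

Part 1 is the conjecture of \cite{MPW}, where the exponent $10$ is shown to be necessary. The exponent $7$ is also sharp. For $A+BC$, take $B=C=SL_2(\F)$ and $|A|=o(q)$. For $A(B+C)$, take $A=SL_2(\F)$, and let $B=C$ consist of the upper triangular elements with diagonal entries in a subgroup $H\subset\F^*$ of large index. Then $\det(b+c)$ takes at most $|H|$ values.

The proofs use Fourier analysis, with frequencies of rank one and rank two treated separately. In rank one we pass to large subsets of $A$ whose rows and columns cannot both be too concentrated. In rank two, which is difficult only for $SL_2(\F)$, we refine the quasirandomness argument of Gowers \cite{G} and Babai, Nikolov and Pyber \cite{BNP} by an estimate for products of matrix coefficients (Theorem \ref{split}).

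\section{Preliminaries and proof of Theorem \ref{three}}
Put $M=M_2(\F)$, $\Gamma=GL_2(\F)$ and $G=SL_2(\F)$. Our theorems are trivial for bounded $q$, so we assume that $q$ is large. Norms of functions use counting measure. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\subsection{Fourier analysis on $M$}
Fix a non-trivial additive character $\psi$, and put $\wh\mu(\xi)=\sum_m\mu(m)\psi(\tr\xi m)$. For $F=\wh\mu$, let $F^{(j)}$ be its restriction to the matrices of rank $j$, and define
\[\|F\|_*=\|\mu\|_1,\qquad \cE(F)=\min_{F'}\left(\|F'\|_*+\|F-F'\|_2^2\right).\]

\begin{lemma}\label{support}
A probability measure $\mu$ on $M$ vanishes at $O\big(q^4\cE(\wh\mu^{(1)})+q^4\cE(\wh\mu^{(2)})\big)$ points.
\end{lemma}
\begin{proof}
By inversion and Plancherel, $q^4\mu=1+f_1+f_2$, where the means of $|f_1|$ and $|f_2|^2$ are at most $2\cE(\wh\mu^{(1)})+2\cE(\wh\mu^{(2)})$. Where $\mu$ vanishes, $|f_1|\ge1/2$ or $|f_2|\ge1/2$.
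\end{proof}

The letters $\alpha,\beta,\gamma$ denote uniform probability measures on subsets of $M$. The random matrices $a,b,c$ are independent with these laws, $a'$ is an independent copy of $a$, and $\beta\gamma$ is the law of $bc$. The laws of $a+bc$ and $a(b+c)$ have Fourier transforms
\[\wh\alpha\cdot\wh{\beta\gamma}\quad\text{and}\quad \cT(\wh\beta\,\wh\gamma),\qquad\text{where }\cT F(\xi)=\E F(\xi a).\]

The letters $u,u',\theta$ run over fixed representatives of the $q+1$ directions of non-zero row vectors, and $v$ does the same for column vectors. A matrix of rank one is uniquely $tvu$ with $t\ne0$. Put
\[W_\mu(u,v)=\sum_{t\ne0}|\wh\mu(tvu)|^2,\qquad R_\mu(u)=\sum_vW_\mu(u,v),\qquad K_\mu(v)=\sum_uW_\mu(u,v).\]
By Plancherel, $1+W_\alpha(u,v)=q\,\PP(uav=ua'v)$, and
\begin{equation}\label{collision}
1+R_\alpha(u)=q^2\,\PP(ua=ua'),\qquad 1+K_\alpha(v)=q^2\,\PP(av=a'v).
\end{equation}
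We have $\wh{\beta\gamma}(tvu)=\E\psi(t(ub)(cv))$, and the Fourier matrix of $\F^2$ has norm $q$. So, summing over column vectors $y$,
\begin{equation}\label{Delta}
\Delta(u):=\sum_{y\ne0}|\wh\alpha(yu)\wh{\beta\gamma}(yu)|^2\le q^{-2}R_\alpha(u)\big(1+R_\beta(u)\big)\max_v\big(1+K_\gamma(v)\big).
\end{equation}
The squared $2$-norm of $(\wh\alpha\cdot\wh{\beta\gamma})^{(1)}$ is $\sum_u\Delta(u)$.

\subsection{Representations of $\Gamma$}
We recall some standard facts, see \cite{PS}. Call an irreducible unitary representation $\rho$ of $\Gamma$ \emph{generic} if its dimension $d_\rho$ exceeds one. For $E=\F\times\F$ or $E=\mathbb{F}_{q^2}$ and a character $\eta$ of $E^*$, put
\[\kappa_{E,\eta}(g)=\sum_{\lambda\in E:\ \Tr\lambda=\tr g,\ \Nm\lambda=\det g}\eta(\lambda).\]
On non-scalar matrices, the character $\chi_\rho$ of a generic $\rho$ equals the function $\kappa_\rho$ below. We also attach to $\rho$ two characters of $\mathbb{F}_{q^2}^*$, its \emph{parameters}, which determine it. Here $\zeta\ne\zeta'$ are characters of $\F^*$, and $\eta\ne\eta^q$.
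\[\begin{array}{l|c|c|c}
 & d_\rho&\kappa_\rho&\text{parameters}\\ \hline
\text{principal series}&q+1&\kappa_{\F\times\F,\,\zeta\otimes\zeta'}&\zeta\circ\Nm,\ \zeta'\circ\Nm\\
\text{Steinberg}&q&\frac12(\kappa_{\F\times\F,\,\zeta\circ\Nm}-\kappa_{\mathbb{F}_{q^2},\,\zeta\circ\Nm})&\zeta\circ\Nm,\ \zeta\circ\Nm\\
\text{cuspidal}&q-1&-\kappa_{\mathbb{F}_{q^2},\,\eta}&\eta,\ \eta^q
\end{array}\]
The product of the two parameters is $\omega_\rho\circ\Nm$, where $\omega_\rho$ is the central character.

For a line $\ell$ through $0$ in $\F^2$, let $\mathcal B_\ell$ be its stabilizer, $U_\ell$ the group of unipotent elements of $\mathcal B_\ell$, and $P_\ell$ the projection onto the $U_\ell$-fixed vectors. In the three cases above, the range of $P_\ell$ has an orthonormal basis of $2$, $1$ or $0$ eigenvectors of $\mathcal B_\ell$ with distinct characters. Its orthogonal complement is irreducible under $\mathcal B_\ell$. In a generic representation,
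\begin{equation}\label{frame}
\sum_\ell P_\ell\le2I,\qquad \|P_\ell P_{\ell'}\|\le2q^{-1/2}\quad(\ell\ne\ell').
\end{equation}
The first bound is Schur's lemma. It gives $\sum_{\ell'}\tr(P_\ell P_{\ell'})\le4$, and the $q$ terms with $\ell'\ne\ell$ are equal, which proves the second.

Write $\rho(\mu)=\sum_g\mu(g)\rho(g)$. Plancherel's formula on $\Gamma$ is $\sum_\rho d_\rho\|\rho(\mu)\|_{\HS}^2=|\Gamma|\|\mu\|_2^2$.

\begin{lemma}\label{basic}
There are numbers $\lambda_\rho(s)\ll q^{3/2}$ such that, for $\mu$ supported on $G$ and $\xi\in\Gamma$,
\begin{equation}\label{expand}
\wh\mu(\xi)=\frac1{|\Gamma|}\sum_{\rho\ \mathrm{irreducible}}d_\rho\,\lambda_\rho(\det\xi)\tr\big(\rho(\xi)\rho(\mu)\big).
\end{equation}
If $\alpha$ is uniform on $A\subset G$, $L=q^3/|A|$ and $s\ne0$, then
\begin{equation}\label{mass}
\sum_{\rho\ \mathrm{generic}}\|\rho(\alpha)\|_{\HS}^2\le L,\qquad\sum_{\det\xi=s}|\wh\alpha(\xi)|^2\ll L,\qquad\sum_{u,v}W_\alpha(u,v)\ll L.
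\end{equation}
\end{lemma}
\begin{proof}
Expanding the class function $\psi(\tr g)1_{\det g=s}$ in characters gives (\ref{expand}), with
\[\lambda_\rho(s)=d_\rho^{-1}\sum_{\det g=s}\psi(\tr g)\overline{\chi_\rho(g)}.\]
There are $q^2-q+kq$ matrices of trace $t$ and determinant $s$, where $k$ is the number of distinct roots of $X^2-tX+s$ in $\F$. So the bound on $\lambda_\rho(s)$ follows from Weil's bound $|\sum_{\Nm\lambda=s}\eta(\lambda)\psi(\Tr\lambda)|\le2\sqrt q$, which holds for both algebras $E$ (see \cite{D1}).

The first two bounds in (\ref{mass}) follow from Plancherel on $\Gamma$, applied to $\alpha$ and to $\wh\alpha1_{\det=s}$. For the third, apply it to the law of $na$, with $n$ uniform in $U_\ell$ and $\ell=\ker u$:
\[\frac{1+R_\alpha(u)}{q^3}=\frac1{|G|}+\frac1{|\Gamma|}\sum_{\rho\ \mathrm{generic}}d_\rho\|P_\ell\rho(\alpha)\|_{\HS}^2.\]
Now sum over $u$ and use (\ref{frame}).
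\end{proof}

\paragraph{Proof of Theorem \ref{three}:}
Let $\alpha,\beta,\gamma$ be uniform on $A,B,C$. Put $L_A=q^4/|A|$ in part 1 and $L_A=q^3/|A|$ in part 2, and define $L_B,L_C$ likewise. By Lemma \ref{support}, it suffices to bound the squared $2$-norm over non-zero frequencies by $O(q^{-2}L_AL_BL_C)$. We use Plancherel in part 1 and (\ref{mass}) in part 2.

For $a+bc$, rank one is covered by (\ref{Delta}). In rank two, we combine $\|\wh\alpha\|_2^2=q^4/|A|$ with $|\wh{\beta\gamma}(\xi)|^2\le\E|\wh\gamma(\xi b)|^2\ll L_C/|B|$.

For $a(b+c)$, put $F=\wh\beta\,\wh\gamma$. The quantity $\|\cT1_{\{\xi\}}\|_2^2$ is at most $L_A/q^2$ if $\xi$ has rank one, and equals $1/|A|$ if $\xi$ has rank two. Since $\|F^{(1)}\|_1^2\ll L_BL_C$, the triangle inequality settles rank one. It settles rank two in part 1 in the same way. In part 2, $\cT$ preserves determinants, so we apply it to each determinant separately and obtain $O(qL_BL_C/|A|)$. $\square$

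\section{Proof of Theorem \ref{ring}}
A \emph{row plane} with direction $u$ is a set $\{m\colon um=x\}$, and a \emph{column plane} with direction $v$ is a set $\{m\colon mv=y\}$. Two planes of the same type with different directions meet in one point.

\begin{lemma}\label{greedy}
Let $A\subset M$ with $N=|A|\ge4q^2$. There are $1\le n\le q^2$ and $A^+,A^-\subset A$, each of size at least $N/4$, with the following properties. Every plane contains at most $n$ points of $A^-$, and $A^+$ is covered by at most $N/n$ planes of the same type.
\end{lemma}
\begin{proof}
Repeatedly choose a plane containing the most remaining points, and remove those points. Stop once at least $N/2$ points have been removed. Let $n$ be the number removed in the last step, and let $A^-$ be what remains. Every step removed at least $n$ points, and one of the two types accounts for at least half of the removed points.
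\end{proof}

Suppose that these are row planes, and partition $A^+$ into sets $A^u$ according to their directions. A row plane with direction $u$ contains at most $N/n$ points of $A^+\setminus A^u$. Hence, for a probability measure or sub-probability measure $\mu$ with $\|\mu\|_\infty\ll1/N$, Plancherel gives, as in (\ref{collision}),
\begin{equation}\label{LW}
\begin{aligned}
R_\mu(u)&\ll q^2/n&&\text{if $\mu$ is supported on }A^+\setminus A^u,\\
1+K_\mu(v)&\ll q^2n/N&&\text{if $\mu$ is supported on }A^-.
\end{aligned}
\end{equation}
The product of these two bounds does not depend on $n$.

\subsection{The polynomial $x+yz$}
The following lemma deals with one exceptional direction.

\begin{lemma}\label{onerow}
Fix $u$, and let $D\subset M$ with $|D|\ge2q^3$. There are $B,C\subset D$ of size at least $|D|/4$ whose uniform measures satisfy $R_{\beta\gamma}(u)\ll q^3/|D|$.
\end{lemma}
\begin{proof}
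Discard the at most $q^3$ elements with $ud\in\F u$. The rest is partitioned into the sets $D_\theta=\{d\in D\colon ud\in\F^*\theta\}$ with $\theta\ne u$. Let $B$ be the union of those of size at most $h$, and $C$ the union of those of size at least $h$. We choose $h$ so that each union contains at least half of the points. Let $\gamma_\theta$ be the restriction of $\gamma$ to $D_\theta$. At most $|C|/h$ of these are non-zero, and $\sum_\theta\|\gamma_\theta\|_2^2=1/|C|$.

Let $\theta v_\theta=0$. Since $\gamma_\theta$ is supported on $\{umv_\theta=0\}$, its transform is invariant under adding multiples of $v_\theta u$. So the sum of $|\wh\gamma_\theta|^2$ over matrices that are distinct modulo $\F v_\theta u$ is at most $q^3\|\gamma_\theta\|_2^2$. This applies to the matrices $yu'$ with $\theta y\ne0$ and $u'\ne u$, because $yu'+sv_\theta u$ has rank two for $s\ne0$. It also applies to the matrices $tv_\theta u'$ with $u'\ne u$ fixed.

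For $y\ne0$, write $\wh{\beta\gamma}(yu)=\E\sum_\theta\wh\gamma_\theta(yub)=S_1(y)+S_2(y)$, where $S_2(y)$ is the single term with $\theta y=0$. Then $\sum_y|S_2(y)|^2\le q^3/|C|$. The vector $ub$ takes each direction with probability at most $h/|B|$, and never takes the direction $u$. By Cauchy--Schwarz,
\[\sum_y|S_1(y)|^2\le\frac{|C|}h\cdot\frac h{|B|}\sum_\theta\sum_{u'\ne u}\sum_{\theta y\ne0}|\wh\gamma_\theta(yu')|^2\le\frac{q^3}{|B|}.\qedhere\]
\end{proof}

\paragraph{Proof of Theorem \ref{ring} for $A+AA$:}
We may assume that $N=|A|\ge8q^3$, and we put $L=q^4/N$. After transposing $A$ if necessary, $A^+$ is covered by row planes. We choose $\alpha,\beta,\gamma$ on subsets of size $\gg N$ as follows.

{\bf Case 1:} Every $A^u$ has at most $|A^+|/3$ elements. Divide the directions into two classes, each accounting for at least a third of $A^+$. Let $\alpha,\beta$ be uniform on these two parts, and let $\gamma$ be uniform on $A^-$.

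{\bf Case 2:} Some $A^{u_0}$ is larger. Let $\alpha$ be uniform on it, and take $\beta,\gamma$ from Lemma \ref{onerow} applied to $u_0$ and $A^-$. Then $\Delta(u_0)\le R_{\beta\gamma}(u_0)\ll L/q$.

For every $u$, except $u_0$ in Case 2, (\ref{LW}) shows that one of $R_\alpha(u),R_\beta(u)$ is $O(q^2/n)$. Both have sum $O(L)$ over $u$. By (\ref{Delta}) and (\ref{LW}), these directions contribute
\[\sum_u\Delta(u)\ll q^{-2}\cdot\frac{q^2L}n\cdot\frac{q^2n}N=\frac{L^2}{q^2}.\]
Rank two contributes $O(L^3/q^4)$, as in the proof of Theorem \ref{three}. The total is $O(L/q)$, and Lemma \ref{support} applies. $\square$

\subsection{The polynomial $x(y+z)$}
Here we remove a small part of the law of $b+c$ so that it is not concentrated on lines through the origin. Such lines play a similar role in the work of Hart and Iosevich \cite{HI}.

\begin{lemma}\label{prune}
Let $1\le L\le q$, let $\alpha$ be supported on $\Gamma$, and suppose that $W_\alpha,W_\beta,W_\gamma$ each have total sum $O(L)$. For each $u$, let $\beta=\beta_u+\beta_u'$ be a sum of non-negative measures, and put $p_u=\|\beta_u\|_1$. If $\sum_uR_{\beta_u}(u)\ll L$, then $F=\wh\beta\,\wh\gamma$ satisfies
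\[\cE(\cT F^{(1)})\ll\frac Lq\Big(1+\sum_up_u^2\Big)+\frac L{q^2}\max_uR_{\beta_u'}(u)\max_vK_\gamma(v).\]
The same holds with rows and columns interchanged.
\end{lemma}
\begin{proof}
Define $\cT_0$ like $\cT$, using the uniform measure on $\Gamma$. Then $\|\cT_0F^{(1)}\|_2^2\le\|F^{(1)}\|_1^2/(q^2-1)\ll L/q$. The operator $\mathcal S=\cT-\cT_0$ kills $1_{\{0\}}$, and $\|\mathcal SH\|_*\le2\|H\|_*$ for every $H$.

For $H$ supported on singular matrices, let $[H]$ be the matrix $(H(yx))$, indexed by non-zero column vectors $y$ and non-zero row vectors $x$. Then $[\mathcal SH]=[H]Q$, where $Q(x',x)=\PP(xa=x')-1/(q^2-1)$. By (\ref{collision}), $\|Q\|_{\HS}^2\le(q-1)q^{-2}\sum_uR_\alpha(u)$. Therefore
\begin{equation}\label{SH}
\|\mathcal SH\|_2^2=(q-1)^{-1}\|[H]Q\|_{\HS}^2\ll Lq^{-2}\|[H]\|^2.
\end{equation}

Let $\nu_u$ be the image of $\beta_u\times\gamma$ under $(b,c)\mapsto u(b+c)$. Its Fourier transform on $\F^2$ is $\wh\nu_u(y)=\wh\beta_u(yu)\wh\gamma(yu)$, so $\sum_u\sum_{y\ne0}|\wh\nu_u(y)|\ll L$. We have $\nu_u(0)=q^{-2}\sum_y\wh\nu_u(y)$, and for each line $l$ through $0$,
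\[\nu_u(l)\le\frac{p_u}q+\frac1q\sum_{0\ne y\perp l}|\wh\nu_u(y)|.\]
Delete the origin, and scale $\nu_u$ down on each such line until the line has mass at most $p_u/q$. The resulting measures $\nu_u'$ satisfy $\sum_u\|\nu_u-\nu_u'\|_1\ll L/q$.

Define $H_u(yu)=\wh{\nu_u'}(y)$ for all $y$, and $H_u=0$ elsewhere. Define $H_0$ on matrices of rank one by $H_0(yu)=\wh{\beta_u'}(yu)\wh\gamma(yu)$, and put $H=H_0+\sum_uH_u$. Up to a multiple of $1_{\{0\}}$, the function $F^{(1)}-H$ is the transform of $m\mapsto q^{-2}\sum_u(\nu_u-\nu_u')(um)$. Hence $\|\mathcal S(F^{(1)}-H)\|_*\ll L/q$.

It remains to bound $\|[H]\|$. The matrix $[H_0]$ is an entrywise product, so Cauchy--Schwarz gives $\|[H_0]\|^2\le\max_uR_{\beta_u'}(u)\max_vK_\gamma(v)$. For a function $f$ on $\F^*$, Plancherel and Young's inequality on $\F^*$ give
\[\sum_y\Big|\sum_tf(t)\wh{\nu_u'}(ty)\Big|^2=q^2\sum_x\Big|\sum_tf(t)\nu_u'(x/t)\Big|^2\le q^2\|f\|_2^2\sum_l\nu_u'(l)^2\le qp_u^2\|f\|_2^2.\]
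The matrices $[H_u]$ occupy disjoint sets of columns, so $\|\sum_u[H_u]\|^2\le q\sum_up_u^2$. With (\ref{SH}), this proves the bound. The last assertion follows because $\|\cdot\|_*$ and $\|[\,\cdot\,]\|$ are invariant under transposition.
\end{proof}

\paragraph{Proof of Theorem \ref{ring} for $A(A+A)$:}
Again assume that $N\ge8q^3$ and put $L=q^4/N$. Let $\alpha,\beta,\gamma$ be uniform on $A\cap\Gamma$, $A^+$ and $A^-$. By the symmetry in Lemma \ref{prune}, we may assume that $A^+$ is covered by row planes. Let $\beta_u$ be the restriction of $\beta$ to $A^u$. Then $\sum_up_u=1$ and $R_{\beta_u}(u)\le q^4\|\beta_u\|_2^2\ll Lp_u$. By (\ref{LW}), the product of the two maxima in Lemma \ref{prune} is $O(L)$. So rank one contributes $O(L/q)$. Rank two contributes $O(L^3/q^4)$, as in the proof of Theorem \ref{three}, and Lemma \ref{support} applies. $\square$

\section{Matrix coefficients of $GL_2(\F)$}
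Put $\Gamma_{u,v}=\{g\in\Gamma\colon g(\ker u)=\F v\}$. In this section, expectations are over uniform elements of $\Gamma$. The proofs of Theorems \ref{sl-one} and \ref{sl-two} rest on the following decomposition.

\begin{theorem}\label{split}
Let $x,y$ be unit vectors in a generic representation $\rho$. Then
\[\langle\rho(g)x,y\rangle=\phi(g)+\sum_{(u,v)\in\cH}\phi_{u,v}(g)+O(q^{-1/4})\qquad(g\in\Gamma),\]
where the following hold.
\begin{enumerate}
\item The function $|\phi|$ is invariant under scalars, and $\E|\phi|^4\ll q^{-3/2}$. For every operator $X$ on a generic representation $\pi$, we have $\E|\phi(g)\tr(\pi(g)X)|^2\ll q^{-3/2}\|X\|_{\HS}^2$.
\item Each $\phi_{u,v}$ is supported on $\Gamma_{u,v}$ and is invariant under adding multiples of $vu$. Moreover, $|\cH|\le4\sqrt q$ and $\sum\|\phi_{u,v}\|_\infty^2\le4$.
\end{enumerate}
\end{theorem}

\subsection{The constituents of a tensor product}
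Fix generic $\pi,\rho$, and let $\Pi_\sigma$ be the projection onto the $\sigma$-isotypic part of $\pi\otimes\rho$. We consider only $\sigma$ with $\omega_\sigma=\omega_\pi\omega_\rho$. Such a generic $\sigma$ is \emph{special} if one of its parameters is a parameter of $\pi$ times a parameter of $\rho$, and \emph{ordinary} otherwise. At most two $\sigma$ are special.

There are also at most two one-dimensional constituents. By Schur's lemma, each is spanned by a vector
\begin{equation}\label{entangled}
d_\pi^{-1/2}\sum_ie_i\otimes f_i,\qquad\text{with $(e_i)$ and $(f_i)$ orthonormal bases.}
\end{equation}

\begin{lemma}\label{const}
An ordinary $\sigma$ has multiplicity one, and $\|\Pi_\sigma(I\otimes P_\ell)\|\ll q^{-1/2}$. A special $\sigma$ has bounded multiplicity, and $\Pi_\sigma\ll\sum_\ell P_\ell\otimes P_\ell$ as quadratic forms.
\end{lemma}
\begin{proof}
On the non-scalar part of the split torus, a generic character is a sum of $2$, $1$ or $0$ characters, namely those occurring in the range of $P_\ell$. On that of the non-split torus, it is minus a sum of $0$, $1$ or $2$ of its parameters. Let $n_s$ and $n_e$ count the triples $(j_1,j_2,j_3)$ of such characters of $\pi,\rho,\sigma$ with $j_1j_2=j_3$, on the two tori respectively. Computing $\langle\chi_\pi\chi_\rho,\chi_\sigma\rangle$ class by class gives the multiplicity
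\[m=1+\tfrac12n_s-\tfrac12n_e+O(1/q).\]

If $\sigma$ is ordinary, then $n_s=n_e=0$ and $m=1$. Let $e$ be a unit $\mathcal B_\ell$-eigenvector in $\rho$. The form $z\mapsto\|\Pi_\sigma(z\otimes e)\|^2$ on $\pi$ is $\mathcal B_\ell$-invariant, and its trace is $d_\sigma/d_\rho$ by Schur's lemma. It vanishes on the range of $P_\ell$, since $n_s=0$. On the complement, which is irreducible of dimension $q-1$, it is therefore $O(\|z\|^2/q)$.

Suppose that $\sigma$ is special and one of $\pi,\rho,\sigma$ is cuspidal. Both parameters of $\sigma$ are then products of parameters. Raising these relations to the power $q$ shows that none of the three representations is a principal series. So $n_s=0$, $n_e\ge1$ and $m=0$.

In the remaining case $n_s\ge1$, so $m\le n_s$. Each of the $n_s$ triples, with unit eigenvectors $e_1,e_2,e_3$, gives an intertwiner from $\sigma$ to $\pi\otimes\rho$:
\[J=\sum_{g\in\Gamma/\mathcal B_\ell}(ge_1\otimes ge_2)(ge_3)^*.\]
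By (\ref{frame}), the matrix of the numbers $\tr(J^*J')$ is $(q+1)I+O(\sqrt q)$. So these maps form an almost orthonormal basis of the intertwiners, and $\Pi_\sigma\ll\sum_JJJ^*$. Finally, $JJ^*\le2\sum_\ell P_\ell\otimes P_\ell$ by (\ref{frame}) for $\sigma$.
\end{proof}

\subsection{A character sum}
Let $\tilde h=(\tr h)I-h$ be the adjugate of $h$. The average below is a finite field analogue of a $6j$ symbol (see \cite{VW} for local fields).

\begin{lemma}\label{sixj}
If $\sigma$ and $\tau$ are ordinary, then
\[\E_{g,h}\,\chi_\pi(gh)\chi_\rho(g\tilde h)\overline{\chi_\sigma(g)\chi_\tau(h)}\ll q^{-3/2}.\]
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a torus.} Each of $g,h,gh,g\tilde h$ is scalar with probability $O(q^{-3})$. Two of them are scalar with probability $O(q^{-4})$, and three with probability $O(q^{-6})$. So replacing each $\chi$ by $\kappa$ costs $O(q^{-2})$. As $\tr g\tilde h=\tr g\tr h-\tr gh$, the summand is now a bounded function of the tuple $(\tr g,\det g,\tr h,\det h,\tr gh)$. We count the pairs with a given tuple.

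Suppose first that $(\tr g)^2=4\det g$. Putting $g$ in Jordan form shows that the count is $q^3-q$ unless $2\tr gh=\tr g\tr h$. The $O(q^3)$ exceptional tuples have count $O(q^3)$.

Otherwise $T=\F[g]^*$ is a torus. Put $\epsilon=1$ if it is split and $\epsilon=-1$ if not. The class of $g$ has $q^2+\epsilon q$ elements. Write $h=h_1+h_2$, with $h_1\in\F[g]$ and $h_2$ orthogonal to $\F[g]$ for the form $\det$. The tuple determines $h_1$ and $\det h_2$, which leaves $q-\epsilon+\epsilon q1_{\det h_2=0}$ choices of $h_2$. So the count is $q^3-q$, plus $\epsilon q(q^2+\epsilon q)$ if the tuple comes from $T\times T$. Outside $O(q^3)$ points of $T\times T$, the summand is a signed sum of $O(1)$ characters. These are non-trivial in $g$, since $\sigma$ is ordinary, so the sum over $T\times T$ is $O(q^3)$.

All corrections to the count $q^3-q$ thus contribute $O(q^6/|\Gamma|^2)=O(q^{-2})$. It remains to prove
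\[\sum\eta_1(\lambda_1)\eta_2(\lambda_2)\overline{\eta_3(\lambda_3)\eta_4(\lambda_4)}\ll q^{7/2},\]
where the pairs $(E_i,\eta_i)$ occur in $\kappa_\pi,\kappa_\rho,\kappa_\sigma,\kappa_\tau$, and the sum is over $\lambda_i\in E_i^*$ with
\[\Nm\lambda_1=\Nm\lambda_2=\Nm\lambda_3\Nm\lambda_4,\qquad f:=\Tr\lambda_1+\Tr\lambda_2-\Tr\lambda_3\Tr\lambda_4=0.\]
The norm equations define a six-dimensional torus $\mathbb T$ over $\F$, and the summand is a character $\Theta$ of $\mathbb T(\F)$. If $\Theta$ were trivial, we would have $\eta_i=\zeta_i\circ\Nm$ with $\zeta_1\zeta_2=\zeta_3$, and $\sigma$ would be special. Detecting $f=0$ by additive characters, we therefore need only
\begin{equation}\label{toric}
\sum_{\mathbb T(\F)}\Theta\,\psi(tf)\ll q^{7/2}\qquad(t\ne0).
\end{equation}

\emph{Step 2: Kloosterman sheaves.} We compute the compactly supported cohomology of the rank one sheaf with trace function $\Theta\psi(tf)$. For this we may extend scalars to $\mathbb{F}_{q^2}$. Then $\mathbb T$ splits and each $\lambda_i$ becomes a pair of coordinates. The character $\eta_i$ becomes the pair of parameters $(a_i,b_i)$ of the corresponding representation, and $a_3b_3=a_4b_4$.

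Write $\lambda_1=(x_1,y_1)$, $\lambda_2=(x_2,y_2)$, $\lambda_3=(r,r')$, $\lambda_4=(w,w')$, and put
\[x_3=rw,\qquad y_3=r'w',\qquad x_4=rw',\qquad y_4=r'w.\]
This identifies $\mathbb T$ with $\mathbb G_m\times\{x_1y_1=x_2y_2=x_3y_3=x_4y_4\}$, the first coordinate being $r$. In these coordinates,
\begin{align*}
f&=(x_1+y_1)+(x_2+y_2)-(x_3+y_3)-(x_4+y_4),\\
\Theta&=a_1(x_1)b_1(y_1)\cdot a_2(x_2)b_2(y_2)\cdot a_4^{-1}(x_3)b_3^{-1}(y_3)\cdot(b_3b_4^{-1})(x_4).
\end{align*}
We use the following facts from \cite[Theorems 4.1.1 and 7.4.1]{K}. The sheaf of $a(x)b(y)\psi(t(x+y))$ has direct image with compact supports along $(x,y)\mapsto xy$ concentrated in degree one. This image is lisse of rank two on $\mathbb G_m$, has breaks $1/2$ at infinity, and is tame at $0$ with characters $a,b$.

Let $\mathcal K$ be the tensor product of our four such sheaves. Its characters at $0$ are the products
\[\{a_1,b_1\}\cdot\{a_2,b_2\}\cdot\{a_3^{-1},b_3^{-1},a_4^{-1},b_4^{-1}\}.\]
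None is trivial, since $\sigma$ and $\tau$ are ordinary. So $H^0_c(\mathcal K)=H^2_c(\mathcal K)=0$, and the Euler characteristic formula gives $\dim H^1_c(\mathcal K)\le8$. By the K\"unneth formula, the cohomology on $\mathbb T$ lies in degrees $6$ and $7$ and has total dimension at most $16$. By Deligne's theorem \cite[3.3.1]{D2}, the Frobenius eigenvalues in degree $i$ have modulus at most $q^{i/2}$. The trace formula now gives (\ref{toric}).
\end{proof}

\subsection{Product vectors}
We bound $\Pi_\sigma$ on product vectors through its partial transpose. This device is familiar in quantum information theory, see \cite{Mo}. It is close to the Cauchy--Schwarz arguments of \cite{BC,DLS}.

\begin{lemma}\label{product}
If $\sigma$ is ordinary, then $\|\Pi_\sigma(z\otimes x)\|^2\ll q^{-1/2}$ for all unit vectors $z,x$.
\end{lemma}
\begin{proof}
Fix an orthonormal basis of $\rho$, and let
\[S=d_\sigma\,\E\,\overline{\chi_\sigma(g)}\,\pi(g)\otimes\rho(g)^{t}\]
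be the partial transpose of $\Pi_\sigma$. It is Hermitian, and $\|\Pi_\sigma(z\otimes x)\|^2=\langle S(z\otimes\bar x),z\otimes\bar x\rangle$. The representation $\rho'(h)=\rho(\tilde h)^t$ has the same character as $\rho$, and $S$ commutes with $\pi\otimes\rho'$. Let $\Pi'_\tau$ be the isotypic projections of $\pi\otimes\rho'$.

If $\tau$ is ordinary, then $S$ acts on the range of $\Pi'_\tau$ by the scalar $\tr(S\Pi'_\tau)/d_\tau$. This is $d_\sigma$ times the average in Lemma \ref{sixj}, so it is $O(q^{-1/2})$.

If $\tau$ is special, Lemma \ref{const} gives
\begin{align*}
d_\tau\|S\Pi'_\tau\|^2\le\tr(\Pi'_\tau S\Pi'_\tau S)&\ll\sum_{\ell,\ell'}\|(P_\ell\otimes P_\ell^t)S(P_{\ell'}\otimes P_{\ell'}^t)\|_{\HS}^2\\
&=\sum_{\ell,\ell'}\|(P_\ell\otimes P_{\ell'})\Pi_\sigma(P_{\ell'}\otimes P_\ell)\|_{\HS}^2\ll1,
\end{align*}
since each operator in the last sum has rank at most $4$ and norm $O(1/q)$. So again $\|S\Pi'_\tau\|\ll q^{-1/2}$.

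If $\tau$ is one-dimensional, then $\|\Pi'_\tau(z\otimes\bar x)\|^2\le1/d_\pi$ by (\ref{entangled}), while $\|S\|\le\|S\|_{\HS}=d_\sigma^{1/2}$. This too contributes $O(q^{-1/2})$.
\end{proof}

\paragraph{Proof of Theorem \ref{split}:}
Identify $(u,v)$ with $(\ell,\ell')=(\ker u,\F v)$. Put $x_\ell=P_\ell x$, $y_{\ell'}=P_{\ell'}y$ and $k(\ell,\ell')=\|x_\ell\|\|y_{\ell'}\|$. Then $\sum k^2\le4$. Let $\cH=\{k>q^{-1/4}\}$, so that $|\cH|\le4\sqrt q$ and $\sum_\cH k\le4q^{1/4}$. Define
\[Z=xy^*-\sum_\cH x_\ell y_{\ell'}^*,\qquad\phi(g)=\tr(\rho(g)Z),\qquad\phi_{u,v}(g)=1_{g\ell=\ell'}\langle\rho(g)x_\ell,y_{\ell'}\rangle.\]
If $g\ell\ne\ell'$, then $|\langle\rho(g)x_\ell,y_{\ell'}\rangle|\le2q^{-1/2}k(\ell,\ell')$ by (\ref{frame}). This proves the decomposition. Part 2 follows because $g+svu\in gU_\ell$ for $g\in\Gamma_{u,v}$. From (\ref{frame}) we also get
\[\|Z\|_{\HS}\ll1,\qquad\|P_\ell ZP_{\ell'}\|_{\HS}\le q^{-1/4}+2q^{-1/2}\sum_\cH k\ll q^{-1/4}\quad\text{for all }\ell,\ell'.\]

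Since the multiplicities are bounded, Schur orthogonality gives
\[\E|\phi(g)\tr(\pi(g)X)|^2\ll\sum_\sigma d_\sigma^{-1}\|\Pi_\sigma(X\otimes Z)\Pi_\sigma\|_{\HS}^2.\]
Normalize $\|X\|_{\HS}=1$. One-dimensional $\sigma$ contribute $O(q^{-2})$, by (\ref{entangled}). By Lemma \ref{const}, special $\sigma$ contribute
\[\ll q^{-1}\sum_{\ell,\ell'}\|P_\ell XP_{\ell'}\|_{\HS}^2\|P_\ell ZP_{\ell'}\|_{\HS}^2\ll q^{-3/2}.\]
For the rest, consider the seminorm $Y\mapsto(\sum_{\sigma\ \mathrm{ordinary}}\|\Pi_\sigma(X\otimes Y)\Pi_\sigma\|_{\HS}^2)^{1/2}$. The range of $X\otimes xy^*$ consists of product vectors, so the seminorm of $xy^*$ is $O(q^{-1/4})$ by Lemma \ref{product}. That of $x_\ell y_{\ell'}^*$ is $O(q^{-1/2}k(\ell,\ell'))$ by Lemma \ref{const}. Hence that of $Z$ is $O(q^{-1/4})$, and ordinary $\sigma$ contribute $O(q^{-3/2})$. The fourth moment bound is the case $\pi=\rho$, $X=Z$. $\square$

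\section{Proofs of Theorems \ref{sl-one} and \ref{sl-two}}
In this section $A\subset G$, $N=|A|$ and $L=q^3/N$. We first estimate Fourier transforms on the sets $\Gamma_{u,v}$.

\begin{lemma}\label{coset}
Let $\alpha$ be uniform on $A$, and let $\alpha_{u,v}$ be its restriction to $\{uav=0\}$. Put $V(u,v)=q^2\,\PP(ua=ua',\ uav=0)$. Then $V(u,v)\le L^2/q$ and $\sum_vV(u,v)=1+R_\alpha(u)$. Summing over $\xi\in\Gamma_{u,v}$ with $\det\xi=s$, we have
\[\sum_\xi|\wh\alpha_{u,v}(\xi)|^2\ll V(u,v),\qquad J_s(u,v):=\sum_\xi|(\wh\alpha-\wh\alpha_{u,v})(\xi)|^2\ll\sqrt{L(1+W_\alpha(u,v))}.\]
Moreover, $\sum_sJ_s(u,v)\le L$.
\end{lemma}
\begin{proof}
At most $q^2$ elements of $G$ have $uav=0$, and at most $q$ have a given $ua$. With (\ref{collision}), this gives the claims on $V$.

Multiplying $A$ on both sides by elements of $G$, we may take $u=(0,1)$ and $v=(1,0)^t$. Then $\Gamma_{u,v}$ is the upper triangular group. Put $f_k(x_1,x_2)=\PP(a_{11}=x_1,\ a_{22}=x_2,\ a_{21}=k)$. Summing over $\xi_{12}$, we see that our two sums are the parts $k=0$ and $k\ne0$ of
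\[q\sum_k\ \sum_{y_1y_2=s}|\wh f_k(y_1,y_2)|^2.\]
The function $f_0$ is supported on $x_1x_2=1$. The matrix $(\psi(xy+s/(xy)))_{x,y\ne0}$ is a multiplicative convolution, and has norm at most $2\sqrt q$ by Weil's bound. So the part $k=0$ is at most $4q^2\|f_0\|_2^2=4V(u,v)$.

For $k\ne0$, $Nf_k$ is an indicator function, so Plancherel gives $\sum_sJ_s\le q^3/N$. Next we use the standard $L^4$ argument for conics, as in \cite{IK}. A non-zero vector is a sum of two points of $\{y_1y_2=s\}$ in at most two ways, so $\|\wh g\|_4^4\le3q^2\|g\|_2^4$ for $g$ supported on this curve. By duality and Cauchy--Schwarz,
\[J_s\ll q^2\sum_{k\ne0}\|f_k\|_{4/3}^2=\frac{q^2}{\sqrt N}\sum_{k\ne0}\PP(a_{21}=k)^{3/2}\le\frac{q^2}{\sqrt N}\Big(\frac{1+W_\alpha(u,v)}q\Big)^{1/2}.\qedhere\]
\end{proof}

\subsection{The polynomial $x+yz$: frequencies of rank two}
\begin{lemma}\label{ranktwo}
If $\alpha,\beta,\gamma$ are uniform on subsets of $G$ of size $\gg N$, then
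\[\cE\big((\wh\alpha\cdot\wh{\beta\gamma})^{(2)}\big)\ll L^3q^{-5/2}+L/q.\]
\end{lemma}
\begin{proof}
Apply (\ref{expand}) to $\beta\gamma$, and take singular value decompositions of $\rho(\beta)\rho(\gamma)$ for generic $\rho$. By (\ref{mass}), the singular values $t_i$ have total sum $O(L)$. Theorem \ref{split} then gives, on $\Gamma$,
\[q^{3/2}\,\wh{\beta\gamma}=O(1+Lq^{-1/4})+\sum_iO(t_i|\phi_i|)+\sum_{u,v}\Phi_{u,v}.\]
Here each $\phi_i$ satisfies part 1 of that theorem. Each $\Phi_{u,v}$ is supported on $\Gamma_{u,v}$ and is invariant under adding multiples of $vu$, since this does not change the determinant there. The numbers $h_{u,v}=\|\Phi_{u,v}\|_\infty$ satisfy $\sum h_{u,v}\ll q^{1/4}L$ and $\sum h_{u,v}^2\ll L^2$.

We multiply the three terms by $q^{-3/2}\wh\alpha$. The first is acceptable because $\|\wh\alpha\|_2^2\ll qL$.

For the second term, it suffices by the triangle inequality to prove
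\begin{equation}\label{weighted}
\sum_{\xi\in\Gamma}|\wh\alpha(\xi)\phi_i(\xi)|^2\ll q^{1/2}L.
\end{equation}
Write $\alpha=\mu_G+\alpha_0$, with $\mu_G$ uniform on $G$. By (\ref{expand}), $\wh\mu_G\ll q^{-3/2}$ on $\Gamma$, so $\mu_G$ contributes $O(q^{1/4})$. The matrices with given trace and determinant form at most two conjugacy classes, each of size $O(q^2)$. By orthogonality of characters,
\[\sum_{t\in\F}|\wh\alpha_0(t\xi)|^2=q\sum_{k\in\F}\Big|\sum_{\tr\xi g=k}\alpha_0(g)\Big|^2\ll\frac{q^3}{|\Gamma|}\sum_{\pi\ \mathrm{generic}}|\tr(\pi(\xi)\pi(\alpha))|^2.\]
Multiply by $|\phi_i(\xi)|^2/(q-1)$ and sum over $\xi$. As $|\phi_i|$ is invariant under scalars, Theorem \ref{split} and (\ref{mass}) give $\sum_\xi|\wh\alpha_0\phi_i|^2\ll q^2\cdot q^{-3/2}L$. This proves (\ref{weighted}).

For the third term we use Lemma \ref{coset}. First,
\[\Big\|q^{-3/2}\sum_{u,v}\Phi_{u,v}(\wh\alpha-\wh\alpha_{u,v})\Big\|_2\ll q^{-3/2}L^{1/2}\sum_{u,v}h_{u,v}\ll L^{3/2}q^{-5/4}.\]
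Next, $\Phi_{u,v}\wh\alpha_{u,v}$ is invariant under adding multiples of $vu$, so it is the transform of a function supported on a hyperplane. By Cauchy--Schwarz,
\[\|\Phi_{u,v}\wh\alpha_{u,v}\|_*\le q^{-1/2}\|\Phi_{u,v}\wh\alpha_{u,v}\|_2\ll h_{u,v}V(u,v)^{1/2}.\]
We may assume that $L\le q$, since otherwise the claimed bound already follows from the estimate $\sum_{u,v} h_{u,v}V(u,v)^{1/2}\ll L(q+L)^{1/2}\ll L^{3/2}$. Then $\sum V(u,v)\ll q$, and these terms contribute $O(q^{-3/2}\cdot L\sqrt q)=O(L/q)$ to the norm $\|\cdot\|_*$.
\end{proof}

\subsection{The polynomial $x+yz$: frequencies of rank one}
The following lemma replaces (\ref{LW}) inside $G$.

\begin{lemma}\label{lines}
Let $D\subset G$ be a union of sets $D^u$, $u\in\cU$, and put $Y=\sum_u|uD^u|$. If $\mu$ is uniform on $D$ and $\theta\notin\cU$, then
\[R_\mu(\theta)\ll\frac{qY}{|D|}\Big(1+\frac{q^2|\cU|}{|D|}\Big).\]
\end{lemma}
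\begin{proof}
Let $\nu(x')$ count the $d\in D$ with $\theta d=x'$. Such a $d\in D^u$ is determined by $ud$, which lies on the affine line $\{x\colon\det(x,x')=\det(u,\theta)\}$. Different $x'$ give different lines. Counting pairs shows that every $X\subset\F^2$ satisfies $\sum_l(|X\cap l|-|X|/q)^2\le q|X|$, where $l$ runs over all affine lines. Hence $\nu\le Y/q+e$ with $\|e\|_2^2\le q|\cU|Y$. It follows that $\|\nu\|_2^2\le|D|Y/q+\|\nu\|_2\|e\|_2$, and so $\|\nu\|_2^2\le2|D|Y/q+q|\cU|Y$. Now use (\ref{collision}).
\end{proof}

\paragraph{Proof of Theorem \ref{sl-one}:}
We may assume that $\delta:=Lq^{-5/6}=q^{13/6}/N\le1$. By Lemmas \ref{support} and \ref{ranktwo}, it suffices to find $\alpha,\beta,\gamma$, uniform on subsets of $A$ of size $\gg N$, with $\sum_u\Delta(u)\ll\delta$.

We remove points from $A$ in steps. Call a plane \emph{rich} if it contains at least $q^{3/4}$ remaining points. As long as the rich planes of some row or column direction contain at least $Nq^{-1/4}$ remaining points in total, remove those points. There are at most $q^{1/4}$ steps.

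Suppose that at least $N/2$ points remain, and let $\alpha=\beta=\gamma$ be uniform on them. A plane meets $G$ in at most $q$ points, so (\ref{collision}) gives $1+R_\alpha(u),\ 1+K_\alpha(v)\ll Lq^{-1/4}$. By (\ref{Delta}) and (\ref{mass}), $\sum_u\Delta(u)\ll\delta^3$.

Otherwise, after transposing if necessary, we have disjoint sets $A^u\subset A$, $u\in\cU$, with
\[|\cU|\le q^{1/4},\qquad\sum_u|A^u|\ge N/4,\qquad\sum_u|uA^u|\le Nq^{-3/4}.\]
If $\mu$ is uniform on a subset of $\bigcup_{u\ne\theta}A^u$ of size $\gg N$, Lemma \ref{lines} gives
\begin{equation}\label{third}
R_\mu(\theta)\ll q^{1/4}(1+Lq^{-3/4})\ll q^{1/3}.
\end{equation}
By (\ref{Delta}) and (\ref{mass}), the directions where $R_\alpha$ or $R_\beta$ is $O(q^{1/3})$ contribute $O(q^{-5/3}L^2)=O(\delta^2)$. If no $A^u$ contains more than a third of the union, we choose $\alpha,\beta$ on disjoint classes of directions, as in the proof of Theorem \ref{ring}, and take $\gamma$ uniform on $A$. This accounts for all directions.

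So assume that $|A^u|\ge N/12$ for some $u$. We take all three measures inside $A^u$, and only $\Delta(u)$ remains to be bounded. For $D\subset A^u$, put $D_\theta=\{d\in D\colon ud\in\F^*\theta\}$. Discard the at most $q^2$ points with $ud\in\F u$. Then choose $D$, containing at least half of the rest, such that either every $D_\theta$ has at most $Nq^{-2/3}$ elements, or at most $q^{2/3}$ of the $D_\theta$ are non-empty.

For $d\in D$, count the $d'\in D$ with $ud'=ud$, and let $n$ be a median of these counts. Let $B$ and $C$ consist of the $d$ whose count is at most $n$ and at least $n$, respectively. Let $\alpha,\beta,\gamma$ be uniform on $D,B,C$. Then
\[\max_x\PP(ub=x)\ll n/N,\qquad R_\beta(u)\ll q^2n/N,\qquad|uC|\le N/n.\]

{\bf Case 1:} Every $D_\theta$ has at most $Nq^{-2/3}$ elements. We use $\wh{\beta\gamma}(yu)=\E\wh\beta(cyu)$. For $y\ne0$ we have $\PP(ucy=0)\ll q^{-2/3}$, so this event contributes $O(Lq^{-4/3})$ to $\Delta(u)$.

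If $xy=k\ne0$, the map $c\mapsto cy$ is injective on $\{c\in G\colon uc=x\}$, with values in $\{y'\colon uy'=k\}$. By Cauchy--Schwarz, the remaining contribution is
\[\ll\frac1N\sum_{x\in uC}\sum_{k\ne0}\Big(\sum_{xy=k}|\wh\alpha(yu)|^2\Big)\Big(\sum_{uy'=k}|\wh\beta(y'u)|^2\Big).\]
Since $|\wh\alpha(yu)|^2$ is the transform of a non-negative function, the first bracket is at most its value at $k=0$. That value is $1+W_\alpha(u,v)$, where $xv=0$. Each $v$ arises from at most $Nq^{-2/3}/n$ points $x\in uC$. So the contribution is
\[\ll\frac{R_\beta(u)}N\cdot\frac Nn\big(1+q^{-2/3}L\big)\ll\frac Lq+\delta^2.\]

{\bf Case 2:} At most $q^{2/3}$ of the $D_\theta$ are non-empty. We use $|\wh{\beta\gamma}(yu)|^2\le\E|\wh\gamma(yub)|^2$. Write $\wh\alpha(tvu)=\PP(uav=0)+g(tv)$ for $t\ne0$. The first term is $O(L/q)$, so by (\ref{third}) it contributes
\[\ll(L/q)^2\max_{\theta\ne u}R_\gamma(\theta)\ll\delta^2.\]
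For $k\ne0$, each $D_\theta$ has at most $q$ elements with $udv=k$. Hence $\sum_t|g(tv)|^2\le q\max_{k\ne0}\PP(uav=k)\ll q^{8/3}/N$. Lemma \ref{lines} also gives $R_\gamma(\theta)\ll q/n$ for $\theta\ne u$. So $g$ contributes
\[\ll\frac nN\sum_{\theta\colon D_\theta\ne\emptyset}\ \sum_{t\ne0}\sum_{y\ne0}|g(y)|^2|\wh\gamma(ty\theta)|^2\ll\frac nN\cdot q^{2/3}\cdot\frac{q^{8/3}}N\cdot\frac qn=\delta^2.\]
In both cases $\Delta(u)\ll\delta$, as required. $\square$

\subsection{The polynomial $x(y+z)$}
The group $G$ is a sphere for the non-degenerate quadratic form $\det$ on $\F^4$. The following is the case $m=2$ of \cite[Theorem 1.1]{PX}, in our normalization.

\begin{theorem}[\textbf{Pham--Xue}, \cite{PX}]\label{extension}
If $\mu$ is supported on $G$, then $\|\wh\mu\|_3\ll q^{3/2}\|\mu\|_2$.
\end{theorem}

\paragraph{Proof of Theorem \ref{sl-two}:}
We may assume that $L\le q^{3/4}$. Let $\alpha=\beta=\gamma$ be uniform on $A$, and put $F=\wh\alpha^2$. Apply Lemma \ref{prune} with $\beta_u=\beta$ if $R_\beta(u)>\sqrt q$, and $\beta_u=0$ otherwise. By (\ref{mass}), $\sum_up_u^2\ll L/\sqrt q$, so
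\[\cE(\cT F^{(1)})\ll L/q+L^2q^{-3/2}.\]

For $s\ne0$, let $F_s$ be the restriction of $F$ to determinant $s$, so that $\|F_s\|_1\ll L$. The functions $\cT F_s$ have disjoint supports, and $\rho(\cT F_s)=\rho(F_s)\rho(\alpha)^*$. Plancherel on $\Gamma$ gives
\begin{equation}\label{last}
\|\cT F^{(2)}\|_2^2\ll\frac{L^2}{q^2}+\frac L{q^3}\max_{\rho,x}\sum_s\|\rho(F_s)x\|^2,
\end{equation}
where $x$ runs over the unit vectors of generic representations.

Choose unit vectors $y_s$ with $\|\rho(F_s)x\|=\sum_\xi F_s(\xi)\langle\rho(\xi)x,y_s\rangle$. Apply Theorem \ref{split} to $x,y_s$, obtaining $\phi_s$ and $\cH_s$. Invariance under scalars gives $\sum_{\det\xi=s}|\phi_s(\xi)|^4\ll q^{3/2}$. By H\"older's inequality and Lemma \ref{coset},
\[\|\rho(F_s)x\|^2\ll q^{3/4}\|F_s\|_{4/3}^2+q^{-1/2}L^2+\sum_{(u,v)\in\cH_s}\big(V(u,v)^2+J_s(u,v)^2\big).\]
We sum these terms over $s$. By H\"older's inequality and Theorem \ref{extension},
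\[\sum_s\|F_s\|_{4/3}^2\le\sum_s\|F_s\|_1^{1/2}\|F_s\|_{3/2}^{3/2}\ll L^{1/2}\|\wh\alpha\|_3^3\ll L^2.\]
The pairs in $\cH_s$ involve $O(\sqrt q)$ directions $u$, so $\sum_{\cH_s}V\ll\sqrt q+L$. As $V\le L^2/q$, we get
\[\sum_s\sum_{\cH_s}V^2\ll L^2(\sqrt q+L).\]
Finally, separating the pairs with $W_\alpha\le1$ from the others,
\[\sum_s\sum_{\cH_s}J_s^2\ll q^{3/2}L+\sum_{W_\alpha(u,v)>1}\sqrt{LW_\alpha(u,v)}\,\sum_sJ_s(u,v)\ll q^{3/2}L+L^{5/2}.\]
Since $L\le q^{3/4}$, we conclude that $\sum_s\|\rho(F_s)x\|^2\ll q^{3/2}L$, and (\ref{last}) is $O(L^2q^{-3/2})$. Both ranks thus contribute $O(Lq^{-3/4})=O(q^{9/4}/|A|)$, and Lemma \ref{support} applies. $\square$

\section{Discussions}
Theorem \ref{ring} determines the threshold in $M_2(\F)$ up to a constant factor. In $SL_2(\F)$, the upper triangular subgroup shows that the threshold is at least of order $q^2$, so a gap remains between $2$ and our exponents $13/6$ and $9/4$.

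The fourth moment bound in Theorem \ref{split} is sharp for the decomposition we use. Let $q$ be a square, and let $x=y$ be the unit vector in the Steinberg representation obtained by centering the indicator of $\mathbb P^1(\mathbb F_{\sqrt q})$. Then $\cH$ is empty, and $\phi=1$ on a subgroup of index about $q^{3/2}$. Reaching $q^2$ in all fields therefore seems to require more information about $A$ than the norms used here.

\end{document}
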